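\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{Clarke's duality and the Floer complex\\ via supporting Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbondandolo and Kang that identifies the filtered Floer complex of a convex Hamiltonian on $\R^{2n}$ with the filtered Morse complex of Clarke's dual functional. Our isomorphism counts ordinary continuation cylinders, which start from quadratic Hamiltonians touching the given one from below. No boundary value problem for the Floer equation is involved.
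\end{abstract}

\section*{Introduction}

Let $\T:=\R/\Z$, and consider on $\R^{2n}$ the symplectic form $\omega_0:=\sum_j dp_j\wedge dq_j$ and the complex structure $J_0(q,p):=(-p,q)$. A smooth function $H:\T\times\R^{2n}\to\R$ determines the vector field $X_H=-J_0\nabla H$ and the action functional
\[
\Phi_H(x):=\frac12\int_\T J_0\dot x\cdot x\,dt-\int_\T H_t(x)\,dt,
\]
whose critical points are the 1-periodic orbits of $X_H$. We call them simply the orbits of $H$. Three assumptions will be made on $H$.
\begin{description}
\item[Non-degeneracy:] Along no orbit does the linearized time-one map have the eigenvalue 1.
\item[Quadratic convexity:] There are numbers $0<\underline h\le\overline h$ with $\underline h\,I\le\nabla^2H_t(z)\le\overline h\,I$ for all $(t,z)$.
\item[Non-resonance at infinity:] There are $\epsilon,r>0$ such that $\|\dot x-X_H(x)\|_{L^2}<\epsilon$ implies $\|x\|_{L^2}\le r$, for every smooth loop $x$.
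\end{description}

The orbits of such a Hamiltonian generate two chain complexes over $\Z_2$. The first is the Floer complex $F_*(H)$, with its grading by the Conley-Zehnder index $\mu_{CZ}$ and its filtration by $\Phi_H$. The second comes from Clarke's dual functional \cite{cla79}
\[
\Psi_{H^*}(x):=-\frac12\int_\T J_0\dot x\cdot x\,dt+\int_\T H_t^*(J_0\dot x)\,dt .
\]
Here $H_t^*$ is the Fenchel conjugate of $H_t$, and $x$ ranges over the space $\mathbb H_1$ of $W^{1,2}$ loops with zero mean. Minimizing $\Psi_{H^*}$ over all but finitely many Fourier modes, as in \cite{vit89}, singles out a finite dimensional submanifold $M\subset\mathbb H_1$. The restriction $\psi_{H^*}:=\Psi_{H^*}|_M$ has a Morse complex $M_*(\psi_{H^*})$, filtered by its values. The purpose of this paper is to give a simpler proof of the main theorem of \cite{ak22}.

\begin{thm*}[Abbondandolo and Kang]
Let $H\in C^\infty(\T\times\R^{2n})$ be non-degenerate, quadratically convex and non-resonant at infinity. Then there exists an isomorphism of chain complexes
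\[
\Theta:M_{*-n}(\psi_{H^*})\longrightarrow F_*(H)
\]
that maps $M^{<a}_{*-n}(\psi_{H^*})$ onto $F_*^{<a}(H)$ for every $a\in\R$.
\end{thm*}

The proof in \cite{ak22}, which builds on \cite{as06,hec13,as15}, counts Floer half-cylinders whose boundary loop lies in an infinite dimensional submanifold of the Sobolev space $H^{1/2}$. This boundary condition is non-local, and it needs its own regularity theory, Fredholm theory, index formula and compactness theorem, see \cite[Sections 7--9 and Appendix A]{ak22}. Half-cylinders of this kind are also used in the equivariant version of the theorem by Matijevi\'c \cite{mat24}, in its extension to other coefficients by Deutsch \cite{deu26}, and in the work of Gutt and Ramos \cite{gr24}. The application to the symplectic homology capacity of convex bodies was obtained independently by Irie \cite{iri22}, through a hybrid problem on cotangent bundles.

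Our starting point is a dynamical reading of the dual functional. Given a smooth loop $m$, consider the affine Hamiltonian
\[
L_t(z):=J_0\dot m(t)\cdot z-H_t^*(J_0\dot m(t)).
\]
Its orbits are the translates of $m$, and their action is exactly $\Psi_{H^*}(m)$. Fenchel's inequality says that $L\le H$, and this is the condition under which Floer continuation from $L$ to $H$ does not increase the action. To remove the degeneracy of $L$, we add a small multiple of the squared distance from the point at which $L_t$ touches $H_t$. The resulting \emph{supporting Hamiltonian} is still below $H$. It has a single orbit, whose index is $n$ and whose action is at most $\Psi_{H^*}(m)$. We define $\Theta$ by letting $m$ vary in an unstable manifold of $\psi_{H^*}$ and counting the continuation cylinders from this orbit to the orbits of $H$. The shift by $n$ in the theorem is the index of this orbit.

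In this way the analysis on the half-cylinder is not needed at all, and neither are the space $H^{1/2}$ and the relative Morse index. From Floer theory we use only the basic facts on continuation cylinders in finite dimensional families that are listed in Section \ref{sec:floer}. No result of \cite{ak22} is assumed: Sections \ref{sec:floer} and \ref{sec:morse} prove what is needed to define the two complexes and to match their generators, and Sections \ref{sec:support}--\ref{sec:iso} contain the comparison.

Several ingredients are borrowed. Showing that a chain map is triangular by an action inequality, and treating the stationary solutions by the second order version of that inequality, is the strategy of \cite{as06} and \cite{ak22}. Floer equations in finite dimensional families appear for instance in \cite{vit99}, \cite{hut08} and \cite[Section 4.4]{co18}. For cotangent bundles, Abouzaid \cite{abo15} uses families of Lagrangian boundary conditions over a finite dimensional model of the loop space. What is new here, as far as we know, is the use of the supporting Hamiltonians. We do not address whether our isomorphism is chain homotopic to that of \cite{ak22}.

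\numberwithin{equation}{section}

\section{The Floer equation and the Floer complex}
\label{sec:floer}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\T,\R^{2n})$. The operator
\[
A:=J_0\frac{d}{dt}
\]
is self-adjoint with domain $W^{1,2}$. Its eigenvalues are the numbers $2\pi k$, $k\in\Z$, with eigenvectors $e^{-2\pi kJ_0t}z$, $z\in\R^{2n}$. We have
\[
\Phi_H(x)=\frac12(Ax,x)-\int_\T H_t(x)\,dt,\qquad \|\dot x-X_H(x)\|=\|Ax-\nabla H(x)\|.
\]

Let $S$ be a smooth loop of symmetric matrices with $\ker(A-S)=0$, and denote by $\mu(S)$ the Conley-Zehnder index of the linear system $A\xi=S\xi$. Thus $\mu_{CZ}(x)=\mu(\nabla^2H(x))$. As in \cite{ak22}, the sign is fixed by $\mu(\delta I)=n$ for $0<\delta<2\pi$. The index is a spectral flow, see \cite{rs95} or \cite[Lecture 2]{sal99}. In particular, if $S_0,S_1$ are two such loops, $S_1-S_0$ is pointwise positive definite, and $S_\lambda:=(1-\lambda)S_0+\lambda S_1$, then
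\begin{equation}\label{flow}
\mu(S_1)-\mu(S_0)=\sum_{0<\lambda<1}\dim\ker(A-S_\lambda).
\end{equation}

All almost complex structures $J$ below are smooth, uniformly bounded and $\omega_0$-compatible, in the sense that $\omega_0(J\cdot,\cdot)$ is a Riemannian metric. This metric is represented by the matrix $-J_0J$, whose inverse is $-JJ_0$, so its norm satisfies $|\xi|^2\le\|J\|_\infty|\xi|_J^2$. We consider smooth solutions $u:\R\times\T\to\R^{2n}$ of
\begin{equation}\label{floer}
\partial_su+J_{s,t}(u)\bigl(\partial_tu-X_{G_{s,t}}(u)\bigr)=0,
\end{equation}
where the smooth family $(G_s,J_s)$ equals a fixed pair $(G^-,J^-)$ for $s\le0$ and a fixed pair $(G^+,J^+)$ for $s\ge1$. The energy of $u$ is $E(u):=\int_{\R\times\T}|\partial_su|_J^2\,ds\,dt$.

The following bound is essentially \cite[Proposition 3.1]{ak22}. The first step of its proof is taken from there, and the second one is Morrey's classical Dirichlet growth argument.

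\begin{prop}\label{bound}
Assume that $|X_{G_{s,t}}(z)|\le c(1+|z|)$ and that $G^-$ and $G^+$ are non-resonant at infinity with constants $\epsilon,r$. Then the solutions of \eqref{floer} with $E(u)\le E$ are bounded in $L^\infty$ by a constant that depends only on $n,c,\epsilon,r,\|J\|_\infty$ and $E$.
\end{prop}

\begin{proof}
We denote by $C,C'$ constants that depend only on these quantities, and set $X:=X_{G_{s,t}}(u)$. Both $\partial_su$ and $\partial_tu-X=J\partial_su$ have norm at most $C$ in $L^2(\R\times\T)$. By Chebyshev's inequality and non-resonance, $\|u(s,\cdot)\|\le r$ for all $s$ outside a set of measure at most $C$. Since $\|u(s,\cdot)-u(s',\cdot)\|\le C|s-s'|^{1/2}$, we get $\|u(s,\cdot)\|\le C$ for every $s$. Lift $u$ to $\R^2$. By the growth assumption, $\|u\|_{W^{1,2}(D)}\le C$ on every unit disc $D$, and hence $\|X\|_{L^4(D)}\le C$ by the Sobolev embedding.

Let $D_\rho$, $0<\rho\le1$, be the discs of radius $\rho$ around an arbitrary point, and set $f(\rho):=\int_{D_\rho}|\nabla u|^2$. From $\partial_tu=J\partial_su+X$ we find $\omega_0(\partial_tu,\partial_su)=|\partial_su|_J^2+\omega_0(X,\partial_su)$, and therefore
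\[
|\nabla u|^2\le C\,\omega_0(\partial_tu,\partial_su)+C'|X|^2 .
\]
Stokes' theorem and the inequalities of Wirtinger and H\"older give, in polar coordinates,
\[
\Bigl|\int_{D_\rho}u^*\omega_0\Bigr|\le\frac12\int_0^{2\pi}|\partial_\theta u(\rho,\theta)|^2\,d\theta\le\frac\rho2f'(\rho),\qquad\int_{D_\rho}|X|^2\le C\rho .
\]
Hence $f+\rho\le C\rho\,(f'+1)$ with $C\ge1$. This means that $\rho^{-\alpha}(f(\rho)+\rho)$ is non-decreasing for $\alpha:=1/C$, so $f(\rho)\le C'\rho^\alpha$. The center being arbitrary, Morrey's theorem \cite[Theorem 7.19]{gt01} bounds the oscillation of $u$ on every unit disc. Together with the $L^2$ bound, this proves the claim.
\end{proof}

For solutions with values in a fixed compact set, the analysis of \eqref{floer} is the same as on a closed manifold, and there is no bubbling because $\omega_0$ is exact. Assume that $G^\pm$ are non-degenerate and fix $p>2$. We shall use the following standard facts, for which we refer to \cite[Lectures 1--3]{sal99}, \cite[Chapters 6, 8, 9 and 11]{ad14} and \cite{fhs95}.
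\begin{enumerate}
\item[(F1)] A bounded solution of finite energy converges for $s\to\pm\infty$ to orbits $x^\pm$ of $G^\pm$, exponentially fast with all derivatives. The linearized operator $D_u:W^{1,p}\to L^p$ is Fredholm of index $\mu_{CZ}(x^-)-\mu_{CZ}(x^+)$.
\item[(F2)] Two solutions that agree on a non-empty open set are equal. The elements of the kernel of the formal adjoint of $D_u$ are smooth and have the same unique continuation property.
\end{enumerate}
In the next two statements, the equation may contain a smooth inhomogeneous term supported in $[0,1]\times\T$. On this compact set, and only there, it may depend smoothly on a parameter $v$ in a finite dimensional manifold. A pair $(v,u)$ is called regular if the linearization with respect to both variables is onto. This is the setting of Floer's homotopies of homotopies; the dimension of the parameter plays no role in the proofs, compare \cite[Section 4.4]{co18}.
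\begin{enumerate}
\item[(F3)] Let $v_k\to v$ and let $u_k$ be corresponding solutions with fixed asymptotic orbits and with uniformly bounded values and energies. Then a subsequence converges to a solution for the parameter $v$, with finite chains of non-constant Floer trajectories of $(G^\pm,J^\pm)$ attached at its two ends. If both chains are empty, the convergence holds in the $W^{1,p}$ distance.
\item[(F4)] A regular pair $(v,u)$ in a zero-dimensional space of pairs, followed by a regular Floer trajectory of $(G^+,J^+)$ of index one, is the limit of exactly one end of the corresponding one-dimensional space of pairs.
\end{enumerate}

Now let $H$ be as in the theorem. Then $X_H$ grows at most linearly, so Proposition \ref{bound} applies to $G_s\equiv H$. In particular, the orbits of $H$ are uniformly bounded, and being non-degenerate they are finitely many. We fix any $s$-independent $J^F$ for which all the Floer trajectories between orbits of $H$ are regular; this is a generic condition. The Floer complex $F_*(H)$ is the $\Z_2$-vector space spanned by the orbits, and $\partial^F$ counts the trajectories of index one modulo translation. The subcomplex $F_*^{<a}(H)$ is spanned by the orbits with $\Phi_H<a$.

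\section{The reduced dual functional and its Morse complex}
\label{sec:morse}

Fix any integer $N\ge1$ with $2(N+1)\pi>\overline h$. Let $V$ be the sum of the eigenspaces of $A$ with eigenvalues $2\pi,\dots,2N\pi$, let $P$ be the $L^2$-orthogonal projector onto $V$, and set $\widehat V:=\mathbb H_1\cap\ker P$. By definition, $M$ is the set of minimizers of $\Psi_{H^*}$ on the affine spaces $v+\widehat V$, $v\in V$. We write $\pi(x)$ for the loop $x$ minus its mean.

Recall that $\nabla H_t^*$ is the inverse of $\nabla H_t$, so $\overline h^{-1}I\le\nabla^2H_t^*\le\underline h^{-1}I$, and that
\begin{equation}\label{legendre}
H_t^*(\nabla H_t(z))=\nabla H_t(z)\cdot z-H_t(z).
\end{equation}
The functional $\Psi_{H^*}$ is of class $C^1$ on $\mathbb H_1$, with $d\Psi_{H^*}(x)[\eta]=(\nabla H^*(Ax)-x,A\eta)$. We parametrize $M$ by a contraction argument in the style of Amann and Zehnder \cite{az80}.

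\begin{lem}\label{reduction}
Assume only that $H$ is quadratically convex. For every $v\in V$, the equation
\begin{equation}\label{weq}
Aw-\nabla H(w)=A(Pw-v)
\end{equation}
has a unique solution $w=w_v\in W^{1,2}(\T,\R^{2n})$, and $w_v(t)$ is smooth in $(v,t)$. The map
\[
v\mapsto m_v:=v+\pi(w_v-Pw_v)
\]
is a smooth bi-Lipschitz embedding of $V$ into $\mathbb H_1$ with image $M$. The function $\psi(v):=\Psi_{H^*}(m_v)$ is smooth, and its $L^2$-gradient $g_v\in V$ satisfies
\begin{align}
g_v&=A(Pw_v-v)=Aw_v-\nabla H(w_v),\label{grad}\\
\psi(v)&=\Phi_H(w_v)-\tfrac12(A^{-1}g_v,g_v),\label{value}
\end{align}
where $A^{-1}$ is the inverse of $A|_V$. The projector $P$ maps the set of orbits of $H$ bijectively onto the set of critical points of $\psi$, and for every orbit $x$ we have
\[
w_{Px}=x,\qquad m_{Px}=\pi(x),\qquad\psi(Px)=\Phi_H(x).
\]
\end{lem}

\begin{proof}
Set $B:=A(I-P)$ and $\kappa:=(N+1)\pi$. The spectrum of $B$ does not meet $(0,2\kappa)$, so $(B-\kappa)^{-1}$ has norm at most $1/\kappa$ on $L^2$. The map $z\mapsto\nabla H_t(z)-\kappa z$ has Lipschitz constant at most $\max\{\kappa-\underline h,\overline h-\kappa\}<\kappa$. Equation \eqref{weq} reads $Bw+Av=\nabla H(w)$, that is,
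\[
w=(B-\kappa)^{-1}\bigl(\nabla H(w)-\kappa w-Av\bigr).
\]
By the contraction principle in $L^2$, it has a unique solution $w_v$, which is a Lipschitz function of $v$. This loop lies in $W^{1,2}$, and it is smooth by bootstrapping in \eqref{weq}. The linearization $B-\nabla^2H(w_v):W^{k+1,2}\to W^{k,2}$ is a compact perturbation of the isomorphism $B-\kappa$, and it is injective by the two bounds above. So it is invertible, and by the implicit function theorem $v\mapsto w_v$ is smooth into $W^{k+1,2}$ for every $k$.

We have $Pm_v=v$ and $Am_v=Av+Bw_v=\nabla H(w_v)$, so $v\mapsto m_v$ is a smooth bi-Lipschitz embedding. Define $g_v\in V$ by \eqref{grad}. Since $\nabla H^*(Am_v)=w_v$ and $A(w_v-m_v)=g_v$,
\begin{equation}\label{diff}
d\Psi_{H^*}(m_v)[\eta]=(w_v-m_v,A\eta)=(g_v,\eta)\qquad\forall\eta\in\mathbb H_1 .
\end{equation}
This vanishes for $\eta\in\widehat V$. Moreover, $\Psi_{H^*}$ is strictly convex on $v+\widehat V$, because its second derivative in a direction $\eta\in\widehat V$ is at least
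\[
\overline h^{-1}\|A\eta\|^2-(A\eta,\eta)\ge\bigl(\overline h^{-1}-(2\kappa)^{-1}\bigr)\|A\eta\|^2 .
\]
Therefore $m_v$ is the unique minimizer on $v+\widehat V$. By \eqref{legendre},
\[
\psi(v)=-\tfrac12(Am_v,m_v)+(Am_v,w_v)-\int_\T H_t(w_v)\,dt=\Phi_H(w_v)-\tfrac12\bigl(A(w_v-m_v),w_v-m_v\bigr).
\]
This is \eqref{value}, and it shows that $\psi$ is smooth. By \eqref{diff} and $Pm_v=v$, the gradient of $\psi$ is $g_v$.

If $g_v=0$, then \eqref{grad} says that $w_v$ is an orbit and $v=Pw_v$. Conversely, an orbit $x$ solves \eqref{weq} with $v=Px$, so $w_{Px}=x$ and $g_{Px}=0$. The last two identities follow from the definition of $m_v$ and from \eqref{value}.
\end{proof}

From now on we identify $(M,\psi_{H^*})$ with $(V,\psi)$, so that the critical point $\pi(x)$ becomes $Px$.

The reduction commutes with linearization, in the following sense. Let $S$ be a smooth loop of symmetric matrices with $0<S\le\overline h\,I$. Lemma \ref{reduction} applies, with the same $N$, to
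\[
H^S_t(z):=\tfrac12S(t)z\cdot z ,
\]
and we mark the resulting objects with a superscript $S$. By \eqref{weq} and \eqref{grad},
\begin{equation}\label{linear}
w^S_\eta=-(B-S)^{-1}A\eta,\qquad\psi^S(\eta)=\tfrac12(Q_S\eta,\eta),\quad\text{where}\quad Q_S\eta:=A(Pw^S_\eta-\eta).
\end{equation}
If $x$ is an orbit of $H$ and $S=\nabla^2H(x)$, then differentiating \eqref{weq} and \eqref{grad} at $v=Px$ in the direction $\eta\in V$ yields
\begin{equation}\label{commute}
\partial_vw_v[\eta]=w^S_\eta,\qquad\partial_vg_v[\eta]=Q_S\eta .
\end{equation}
In particular, $Q_S$ is the Hessian of $\psi$ at $Px$.

For the rest of the paper, $H$ is as in the theorem, and we fix a number $\delta$ with
\[
0<\delta<\min\{\underline h,2\pi\}.
\]
The next index relation is known, see \cite{bro90} and \cite[Section 5]{ak22}. It has a short proof in the present setting.

\begin{lem}\label{index}
For every orbit $x$ of $H$, the critical point $Px$ of $\psi$ is non-degenerate and has Morse index $\mu_{CZ}(x)-n$.
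\end{lem}

\begin{proof}
Set $S_\lambda:=(1-\lambda)\delta I+\lambda\nabla^2H(x)$ and $Q_\lambda:=Q_{S_\lambda}$ for $0\le\lambda\le1$. By the last statement of Lemma \ref{reduction}, applied to $H^{S_\lambda}$, the projector $P$ maps $\ker(A-S_\lambda)$ isomorphically onto $\ker Q_\lambda$. In particular, $Q_1$ is invertible. Since $B$ vanishes on $V$ and $\delta<2\pi$, the operator $Q_0=(\delta^{-1}A^2-A)|_V$ is positive definite. By \eqref{linear},
\[
\frac{d}{d\lambda}(Q_\lambda\eta,\eta)=-\bigl((S_1-S_0)w^{S_\lambda}_\eta,w^{S_\lambda}_\eta\bigr)<0\qquad\forall\eta\in V\setminus\{0\}.
\]
So the eigenvalues of $Q_\lambda$ start positive and decrease strictly. The number of negative eigenvalues of $Q_1$ is therefore $\sum_{0<\lambda<1}\dim\ker Q_\lambda$, which equals $\mu_{CZ}(x)-n$ by \eqref{flow}.
\end{proof}

By \eqref{grad} and non-resonance, $\|g_v\|<\epsilon$ implies $\|w_v\|\le r$, and hence
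\[
\|v\|=\|Pw_v-A^{-1}g_v\|\le r+\epsilon .
\]
Thus $\|g_v\|\ge\epsilon$ outside a ball, and $\psi$ satisfies the Palais-Smale condition. We fix any Riemannian metric on $V$ that is uniformly equivalent to the Euclidean one, or equivalently to the one induced by $M\subset\mathbb H_1$, and for which the negative gradient flow of $\psi$ is Morse-Smale. The Morse complex $M_*(\psi)$ is spanned over $\Z_2$ by the critical points, $\partial^M$ counts the flow lines between critical points of index difference one, and $M_*^{<a}(\psi)$ is spanned by the critical points with $\psi<a$.

Given an orbit $x$, let $W^u(x)\subset V$ be the unstable manifold of $Px$. It has dimension $\mu_{CZ}(x)-n$. Along a flow line, $\psi$ drops by at least a fixed multiple of the length travelled outside the ball above. Therefore
\begin{equation}\label{bounded}
W^u(x)\cap\{\psi\ge a\}\ \text{ is bounded for every }a\in\R .
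\end{equation}
Finite dimensional Morse theory then provides the following two facts, see \cite[Section 4.1]{sch99}.
\begin{enumerate}
\item[(M1)] A sequence in $W^u(x)\cap\{\psi\ge a\}$ has a subsequence that either converges in $W^u(x)$, or converges to a point of some $W^u(x')$ while a chain of non-constant flow lines from $Px$ to $Px'$ breaks off.
\item[(M2)] Attach to $W^u(x)$ a copy $\{\ell\}\times W^u(x')$ of $W^u(x')$ for each flow line $\ell$ from $Px$ to a critical point $Px'$ of index one less. The result $\overline W{}^u(x)$, with the notion of convergence in (M1), is a manifold whose boundary is the union of these copies, and the natural map $\overline W{}^u(x)\to V$ is smooth.
\end{enumerate}

\section{The supporting Hamiltonians}
\label{sec:support}

With each $v\in V$ we associate the Hamiltonian
\[
K^v_t(z):=H_t(w_v(t))+\nabla H_t(w_v(t))\cdot(z-w_v(t))+\frac\delta2|z-w_v(t)|^2 .
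\]
By \eqref{legendre} and the identity $\nabla H(w_v)=Am_v$, the first two terms form the affine Hamiltonian $L$ of the introduction for the loop $m_v$.

\begin{prop}\label{support}
For every $v\in V$ the following statements hold.
\begin{enumerate}[(i)]
\item $K^v\le H$, and $\nabla K_t^v(z)=\nabla H_t(z)$ if and only if $z=w_v(t)$.
\item $K^v$ has exactly one orbit, namely
\[
\gamma_v:=w_v-(A-\delta)^{-1}g_v .
\]
It is non-degenerate and $\mu_{CZ}(\gamma_v)=n$. If $x$ is an orbit of $H$, then $\gamma_{Px}=x$.
\item $\Phi_{K^v}(\gamma_v)\le\psi(v)$.
\item $K^v$ is non-resonant at infinity, with constants that are uniform for $v$ in a bounded set.
\end{enumerate}
\end{prop}

\begin{proof}
The function $H_t-K_t^v$ is strictly convex because $\delta<\underline h$, and it vanishes at $w_v(t)$ together with its gradient. This proves (i). By \eqref{grad}, for every loop $e$ we have
\[
\Phi_{K^v}(w_v+e)=\Phi_H(w_v)+(g_v,e)+\tfrac12\bigl((A-\delta)e,e\bigr).
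\]
Since $A-\delta$ is invertible and $\nabla^2K^v=\delta I$, statement (ii) follows. On $V$ we have $0<A-\delta<A$, so by \eqref{value}
\[
\Phi_{K^v}(\gamma_v)=\Phi_H(w_v)-\tfrac12\bigl((A-\delta)^{-1}g_v,g_v\bigr)\le\Phi_H(w_v)-\tfrac12(A^{-1}g_v,g_v)=\psi(v),
\]
which is (iii). Finally, (iv) holds because every smooth loop $\gamma$ satisfies
\[
\|A\gamma-\nabla K^v(\gamma)\|=\|(A-\delta)(\gamma-\gamma_v)\|\ge\min\{\delta,2\pi-\delta\}\,\|\gamma-\gamma_v\|.\qedhere
\]
\end{proof}

\section{The continuation problem}
\label{sec:cont}

Fix a smooth non-decreasing function $\beta:\R\to[0,1]$ with $\beta(s)=0$ for $s\le0$ and $\beta(s)=1$ for $s\ge1$. Let $J=J_{s,t}(z)$ be equal to $J_0$ for $s\le0$ and to $J^F$ for $s\ge1$. One such family is $J^\circ:=J_0(-J_0J^F)^{\beta(s)}$. For $v\in V$ we consider the continuation equation
\begin{equation}\label{cont}
\partial_su+J_{s,t}(u)\bigl(\partial_tu-X_{G^v_{s,t}}(u)\bigr)=0,\qquad G^v_s:=(1-\beta(s))K^v+\beta(s)H .
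\end{equation}
Given orbits $x$ and $y$ of $H$, we set
\[
\mathcal M(x,y):=\bigl\{(v,u)\ \big|\ v\in W^u(x),\ u\text{ solves \eqref{cont}},\ u(-\infty,\cdot)=\gamma_v,\ u(+\infty,\cdot)=y\bigr\},
\]
where the limits are taken in $C^1(\T,\R^{2n})$. By Proposition \ref{support} (ii), $x$ is an orbit of $G^{Px}_s$ for every $s$. Hence $\mathcal M(x,x)$ contains the \emph{stationary pair}, given by $v=Px$ and $u(s,\cdot)\equiv x$.

\begin{prop}\label{energy}
Every solution $u$ of \eqref{cont} going from $\gamma_v$ to an orbit $y$ of $H$ satisfies
\begin{equation}\label{ineq}
E(u)\le\psi(v)-\Phi_H(y).
\end{equation}
Consequently, $\mathcal M(x,y)$ is empty if $x\ne y$ and $\Phi_H(y)\ge\Phi_H(x)$, and $\mathcal M(x,x)$ contains only the stationary pair.
\end{prop}

\begin{proof}
Since $K^v\le H$,
\[
\frac{d}{ds}\Phi_{G^v_s}(u(s,\cdot))=-\int_\T|\partial_su|_J^2\,dt-\beta'(s)\int_\T(H_t-K^v_t)(u)\,dt\le-\int_\T|\partial_su|_J^2\,dt .
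\]
Integrating over $\R$ and using Proposition \ref{support} (iii), we obtain \eqref{ineq}. On $W^u(x)$ we have $\psi\le\Phi_H(x)$, with equality only at $Px$. So if $(v,u)\in\mathcal M(x,y)$ and $\Phi_H(y)\ge\Phi_H(x)$, then $v=Px$ and $E(u)=0$. Thus $u(s,\cdot)\equiv\gamma_{Px}=x$, and $y=x$.
\end{proof}

The proof of \eqref{ineq} uses only the quadratic convexity of $H$ and the compatibility of $J$. This will allow us to apply it to the linearized problem.

Write
\begin{equation}\label{chart}
u=(1-\beta)\gamma_v+\beta y+\hat u,\qquad\hat u\in W^{1,p}(\R\times\T,\R^{2n}).
\end{equation}
For $s\le0$, equation \eqref{cont} becomes $\partial_s\hat u+(A-\delta)\hat u=0$. Therefore, in terms of the unknown $u-(1-\beta)\gamma_v$, it depends on $v$ only on $[0,1]\times\T$, and its two ends are the Floer equations of $(\frac\delta2|z|^2,J_0)$ and of $(H,J^F)$. This is the setting of (F3) and (F4). Through \eqref{chart}, the left-hand side of \eqref{cont} defines a smooth map
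\[
\mathcal F_y:V\times W^{1,p}(\R\times\T,\R^{2n})\longrightarrow L^p(\R\times\T,\R^{2n}).
\]
By (F1), $\mathcal M(x,y)$ is the zero set of the restriction of $\mathcal F_y$ to $W^u(x)\times W^{1,p}$. By (F1) and Lemma \ref{index}, the differential of this restriction at a zero is Fredholm of index
\begin{equation}\label{dim}
\dim W^u(x)+\mu_{CZ}(\gamma_v)-\mu_{CZ}(y)=\mu_{CZ}(x)-\mu_{CZ}(y).
\end{equation}
An element of $\mathcal M(x,y)$ is regular if this differential is onto.

\begin{lem}\label{auto}
The stationary pair in $\mathcal M(x,x)$ is regular, for every choice of $J$.
\end{lem}

\begin{proof}
The index \eqref{dim} is zero, so it suffices to show that the differential is injective. Let $(\eta,\hat\xi)\in T_{Px}W^u(x)\times W^{1,p}$ be in its kernel, and set $S:=\nabla^2H(x)$. By \eqref{commute}, the derivative of $v\mapsto\gamma_v$ at $Px$ in the direction $\eta$ is $\gamma^S_\eta$, so the corresponding variation of $u$ is $\xi:=(1-\beta)\gamma^S_\eta+\hat\xi$. When we linearize \eqref{cont}, the derivative of $J$ does not appear, because $\dot x-X_{G_s^{Px}}(x)=0$. From $\nabla K^v(z)=\nabla H(w_v)+\delta(z-w_v)$ and \eqref{commute} we get
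\[
\partial_s\xi+J_{s,t}(x(t))\Bigl(\partial_t\xi+J_0\bigl[(1-\beta)\bigl(Sw^S_\eta+\delta(\xi-w^S_\eta)\bigr)+\beta S\xi\bigr]\Bigr)=0 .
\]
This is equation \eqref{cont} for the Hamiltonian $H^S$, the parameter $\eta$ and the complex structures $J_{s,t}(x(t))$. By the linear elliptic estimates, $\xi$ is smooth and $\hat\xi(s,\cdot)\to0$ in $C^1$ for $|s|\to\infty$. So $\xi$ goes from $\gamma^S_\eta$ to the orbit $0$ of $H^S$, and \eqref{ineq} gives
\[
0\le E(\xi)\le\psi^S(\eta)=\tfrac12d^2\psi(Px)[\eta,\eta].
\]
The form $d^2\psi(Px)$ is negative definite on $T_{Px}W^u(x)$, so $\eta=0$ and $E(\xi)=0$. Then $\hat\xi=\xi$ is independent of $s$ and tends to zero, so it vanishes.
\end{proof}

\begin{prop}\label{trans}
One can choose $J$ in such a way that all the elements of all the spaces $\mathcal M(x,y)$ are regular. Then $\mathcal M(x,y)$ is a manifold of dimension $\mu_{CZ}(x)-\mu_{CZ}(y)$.
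\end{prop}

\begin{proof}
Let $(v,u)\in\mathcal M(x,y)$, and suppose first that $\partial_su$ vanishes on $(0,1)\times\T$. Then $u(0,\cdot)=u(1,\cdot)$ is an orbit of both $K^v$ and $H$, so it equals $w_v$ by Proposition \ref{support} (i). By \eqref{grad}, $v$ is a critical point of $\psi$. Since $v\in W^u(x)$, we get $v=Px$ and $w_v=x$. By (F2), $(v,u)$ is the stationary pair, which is regular by Lemma \ref{auto}.

The other pairs are handled by the usual Sard-Smale argument. Take $J=e^YJ^\circ e^{-Y}$, where $Y$ varies in a small ball of Floer's $C^\varepsilon$ Banach space of smooth maps $\R\times\T\to\mathfrak{sp}(2n)$ supported in $[0,1]\times\T$. All these families $J$ are compatible and uniformly bounded. A variation $\dot Y$ induces a variation $\dot J$, which changes $\mathcal F_y$ by $\dot JJ\partial_su$. At each point of the non-empty open set
\[
U:=\{(s,t)\in(0,1)\times\T\mid\partial_su(s,t)\ne0\},
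\]
this vector can be given any value by the choice of $\dot Y(s,t)$. Indeed, $\mathrm{Sp}(2n)$ acts transitively on the compatible complex structures, and their infinitesimal variations can map a given non-zero vector to any vector \cite[Lemma 3.2.2]{ms04}. Localizing $\dot Y$ in $(s,t)$, we see that an element of the kernel of the adjoint of $D_u$ that annihilates all these variations vanishes on $U$. By (F2) it is zero. Hence the linearization with respect to $(Y,v,\hat u)$ is onto at every non-stationary pair. By the Sard-Smale theorem, applied to each of the finitely many pairs of orbits $(x,y)$, a generic $Y$ makes all the non-stationary pairs regular.
\end{proof}

\section{The isomorphism between the two complexes}
\label{sec:iso}

We fix $J$ as in Proposition \ref{trans}.

\begin{prop}\label{ends}
If $\mu_{CZ}(x)=\mu_{CZ}(y)$, then $\mathcal M(x,y)$ is a finite set. If $\mu_{CZ}(x)=\mu_{CZ}(y)+1$, then $\mathcal M(x,y)$ is the interior of a compact one-dimensional manifold, whose boundary points are the configurations of the following two kinds:
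\begin{enumerate}[(a)]
\item a flow line of $\psi$ from $Px$ to some $Px'$ with $\mu_{CZ}(x')=\mu_{CZ}(y)$, followed by an element of $\mathcal M(x',y)$;
\item an element of some $\mathcal M(x,y')$ with $\mu_{CZ}(y')=\mu_{CZ}(x)$, followed by an unparametrized Floer trajectory of $(H,J^F)$ from $y'$ to $y$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{ineq}, every $(v,u)\in\mathcal M(x,y)$ satisfies $\psi(v)\ge\Phi_H(y)$ and $E(u)\le\Phi_H(x)-\Phi_H(y)$. By \eqref{bounded}, $v$ lies in a bounded set. On this set, the vector fields of the Hamiltonians $G^v_s$ have a uniform linear bound, and Proposition \ref{support} (iv) applies. Proposition \ref{bound} then shows that the maps $u$ are uniformly bounded.

We can therefore apply (M1) and (F3) to any sequence in $\mathcal M(x,y)$. Nothing breaks off at the negative end of the cylinder, because $\frac\delta2|z|^2$ has only one orbit and hence no non-constant Floer trajectories. So a subsequence converges to a chain of flow lines from $Px$ to some $Px'$, an element of some $\mathcal M(x',y')$, and a chain of Floer trajectories from $y'$ to $y$. Either chain may be empty. Each member of these chains lowers the index by at least one, and $\mu_{CZ}(x')\ge\mu_{CZ}(y')$ by Proposition \ref{trans}. If $\mu_{CZ}(x)=\mu_{CZ}(y)$, both chains are empty, so the zero-dimensional manifold $\mathcal M(x,y)$ is compact. If $\mu_{CZ}(x)=\mu_{CZ}(y)+1$, the limit lies in $\mathcal M(x,y)$ or is of kind (a) or (b).

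Each configuration of kind (b) is the limit of exactly one end, by (F4). For kind (a), we use (M2) to view $\mathcal F_y$ as a smooth map on $\overline W{}^u(x)\times W^{1,p}$. By Proposition \ref{trans}, zero is a regular value of this map and of its restriction to the boundary. Its zero set is thus a one-dimensional manifold with interior $\mathcal M(x,y)$, whose boundary is the union of the sets $\{\ell\}\times\mathcal M(x',y)$. These are the configurations of kind (a).
\end{proof}

\begin{proof}[Proof of the theorem]
By Lemmas \ref{reduction} and \ref{index}, the points $Px$ with $\mu_{CZ}(x)=k$ form a basis of $M_{k-n}(\psi)$. Define
\[
\Theta:M_{k-n}(\psi)\longrightarrow F_k(H),\qquad\Theta(Px):=\sum_{\mu_{CZ}(y)=k}\#\mathcal M(x,y)\,y ,
\]
where the cardinalities are taken modulo 2. If $\mu_{CZ}(x)=\mu_{CZ}(y)+1$, the coefficients of $y$ in $\Theta\partial^M(Px)$ and in $\partial^F\Theta(Px)$ count the configurations of kind (a) and of kind (b), respectively. A compact one-dimensional manifold has an even number of boundary points, so $\Theta\partial^M=\partial^F\Theta$.

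By Proposition \ref{energy},
\[
\Theta(Px)=x+\bigl(\text{a sum of orbits $y$ with }\Phi_H(y)<\Phi_H(x)\bigr),
\]
and $\psi(Px)=\Phi_H(x)$ by Lemma \ref{reduction}. Hence $\Theta$ maps $M^{<a}_{k-n}(\psi)$ into $F^{<a}_k(H)$ for every $a\in\R\cup\{+\infty\}$. If the finitely many generators are ordered by their action, this restriction is represented by a triangular square matrix with ones on the diagonal. It is therefore an isomorphism.
\end{proof}

\end{document}
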